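\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{An elementary proof of the spectral condition for perfect matchings in 3-partite 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a 3-partite 3-graph with $n$ vertices in each class. Lu and Yuan
showed that, for fixed $\gamma>0$ and large $n$, $H$ has a perfect matching
whenever all its link graphs have spectral radius greater than
$(\sqrt2/2+\gamma)n$. We give a short and elementary proof of this theorem.
The spectral estimate is one application of the Cauchy--Schwarz inequality,
and the only matching theorem quoted is the Tutte--Berge formula for graphs.
The proof uses no fractional matchings, no random choices and no nibble.
\end{abstract}

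\section{Introduction}
A \emph{$k$-graph} $H$ consists of a finite vertex set $V(H)$ and a family
$E(H)$ of $k$-subsets of $V(H)$, called edges. A set of disjoint edges is a
\emph{matching}, and a matching is \emph{perfect} when its union is $V(H)$.
The number of edges in a largest matching is denoted by $\nu(H)$. For a real
function $g$ on $V(H)$ and $S\subseteq V(H)$, put $g(S):=\sum_{v\in S}g(v)$.

A 3-graph $H$ is \emph{$n$-balanced $3$-partite} if $V(H)$ is the disjoint
union of classes $V_1,V_2,V_3$ of size $n$ and each edge is a \emph{legal
triple}, that is, has one vertex in each class. A set of vertices is
\emph{balanced} if it meets the three classes equally often. The \emph{link}
$N_H(v)$ of a vertex $v$ is the bipartite graph between the two classes not
containing $v$ whose edges are the pairs $xy$ with $vxy\in E(H)$. Its number
of edges is the degree $d_H(v)$, and $\delta_1(H):=\min_v d_H(v)$.

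Degree conditions for perfect matchings have been studied extensively.
R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the codegree threshold
for $k$-graphs by the absorbing method. The vertex degree threshold for
3-graphs was obtained asymptotically by H\`an, Person and Schacht~\cite{HPS},
and exactly by Khan~\cite{Khan} and by K\"uhn, Osthus and
Treglown~\cite{KOT}. Lo and Markstr\"om~\cite{LM} settled the corresponding
3-partite problem.

One can also measure a link by its \emph{spectral radius} $\rho$, the largest
eigenvalue of its adjacency matrix. Lin, Lu, Yuan and Zhao~\cite{LLYZ} did so
for general 3-graphs, and Lu and Yuan~\cite{LY} proved the following partite
result, of which we give a new proof.

\begin{thm}[Lu and Yuan,~\cite{LY}]\label{main}
Given $\gamma>0$, there is $n_0$ such that every $n$-balanced 3-partite
3-graph $H$ with $n\ge n_0$ and
\[
\rho\bigl(N_H(v)\bigr)>\Bigl(\frac{\sqrt2}{2}+\gamma\Bigr)n
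\quad\text{for all }v\in V(H)
\]
has a perfect matching.
\end{thm}

As observed in~\cite{LY}, the constant $\sqrt2/2$ cannot be lowered. Fix
$m=\lfloor(n-1)/2\rfloor$ vertices in each of $V_1$ and $V_2$, and take all
legal triples containing a fixed vertex. No matching has more than $2m<n$
edges, while every link contains $K_{m,n}$, whose spectral radius is
$\sqrt{mn}$.

The proof in~\cite{LY} uses linear programming duality to reduce the
fractional problem to a spectral inequality for bipartite graphs. That
inequality is established by repeatedly duplicating half of a vertex class
and analysing the resulting cases. Many fractional matchings are then
combined into a random subgraph, to which the nibble theorem of Frankl and
R\"odl~\cite{FR} is applied, and absorption finishes the proof. Liu and
O~\cite{LO} later determined the exact threshold for large $n$, a stronger
result that we do not reprove. They obtain the spectral inequality from the
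extreme points of a polytope and a convexity analysis of a family of
$3\times3$ matrices, and they also rely on duality and the nibble.

Our proof enlarges a matching directly. Suppose that a matching leaves many
vertices uncovered, and consider the graph of pairs that form an edge with
many uncovered vertices. The Tutte--Berge formula and a short spectral
estimate show that this graph has a matching with substantially more than $n$
edges. A few of these pairs can then be used to replace at most $t$ edges of
the original matching by $t+1$ new ones. The last few vertices are absorbed by
a greedily chosen matching.

Several of the ideas have earlier sources. Exchanges based on the links of
uncovered vertices appear in~\cite{HPS,LM}. The step from a dense auxiliary
multigraph to a small improving exchange comes from local search
algorithms; see Berman and F\"urer~\cite{BF} and Sviridenko and
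Ward~\cite{SW}. Lemma~\ref{spectral} is a special case of the spectral
inequality of~\cite{LY,LO}, and the idea of applying it to the two lightest
classes is from~\cite{LY}. We prove it by a form of the Schur test
(see~\cite{Mathias}). What is new is the choice of weights in that test, and
the use of a matching in one auxiliary graph in place of fractional matchings
and the nibble.

Section~2 contains the tools. In Section~3 we find an almost perfect matching,
and in Section~4 we deduce Theorem~\ref{main}.

\section{Preliminaries}
Throughout, $\gamma$ is fixed, $n$ is large in terms of $\gamma$, and implied
constants may depend on $\gamma$. If $G$ is a bipartite graph with classes $X$
and $Y$, then $\rho(G)$ is the largest singular value of its biadjacency
matrix. Hence
\begin{equation}\label{rayleigh}
\rho(G)=\max_{p,q}\sum_{xy\in E(G)}p_xq_y,
\end{equation}
where $p\in\mathbb R^X$ and $q\in\mathbb R^Y$ range over nonnegative unit
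vectors. By the Cauchy--Schwarz inequality, any $m$ pairs $xy$ contribute at
most $\sqrt m$ to this sum. This gives the following standard fact.

\begin{lemma}\label{perturb}
Let $G$ and $G'$ be bipartite graphs with the same classes. If at most $m$
edges of $G$ are missing from $G'$, then $\rho(G)\le\rho(G')+\sqrt m$. In
particular, $\rho(G)^2\le|E(G)|$.
\end{lemma}

We use the Tutte--Berge formula in the following form.

\begin{thm}[Tutte--Berge formula,~\cite{Berge}]\label{TB}
Every graph $G$ has a vertex set $S$ such that
\[
\nu(G)=|S|+\sum_C\bigl\lfloor |C|/2\bigr\rfloor,
\]
where $C$ runs over the vertex sets of the components of $G-S$.
\end{thm}

Berman and F\"urer~\cite{BF} proved the next lemma with a bound logarithmic in
$n$. The weaker bound that we need follows from the pigeonhole principle.

\begin{lemma}\label{small}
Let $\delta>0$, and let $F$ be a multigraph, possibly with loops, with $n$
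vertices and at least $(1+\delta)n$ edges. Put
$L:=\lceil5\sqrt{n/\delta}\,\rceil$. Then some set of $t\le2L$ vertices of $F$
spans at least $t+1$ edges.
\end{lemma}

\begin{proof}
Some component of $F$ has $m$ vertices and at least $(1+\delta)m$ edges. If
$m\le L$, take this component. Otherwise fix a spanning tree $T$ of it. A
closed walk using each edge of $T$ twice is a sequence of $2m-1$ vertices.
Cutting it into stretches of at most $L$ consecutive terms, we cover $V(T)$ by
at most $3m/L$ subtrees, each with at most $L$ vertices.

More than $\delta m$ edges of the component lie outside $T$. Assign to each of
them two of the subtrees, possibly equal, whose union contains its ends. There
are at most $(3m/L)^2<\delta m/2$ pairs of subtrees, so some pair is assigned
to three edges. The union of this pair has $t\le2L$ vertices and at most two
components, and hence at least $t-2$ edges of $T$. With the three further
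edges, these $t$ vertices span at least $t+1$ edges.
\end{proof}

The last tool is a weak version of the absorbing lemma of Lo and
Markstr\"om~\cite{LM}. Absorbers of the kind used below go back
to~\cite{HPS}. As only a few vertices have to be absorbed, the greedy covering
algorithm (see~\cite{Lovasz}) can replace the usual random selection.

\begin{lemma}\label{absorb}
Let $\gamma>0$, let $n$ be large, and let $H$ be an $n$-balanced 3-partite
3-graph with $\delta_1(H)\ge(1/2+\gamma)n^2$. Then $H$ has a matching $M$ of
size $O(n^{3/4}\ln n)$ such that $H[V(M)\cup W]$ has a perfect matching for
every balanced set $W\subseteq V(H)\setminus V(M)$ with $|W|\le3n^{3/4}$.
\end{lemma}

\begin{proof}
The letters $x,y,z$ denote vertices of $V_1,V_2,V_3$, respectively. An ordered
pair of edges $(x_1y_1z_1,\,x_2y_2z_2)$ \emph{absorbs} the triple $xyz$ if
\[
xy_1z_2,\quad x_1yz_1,\quad x_2y_2z\ \in E(H).
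\]
When the nine vertices are distinct, these three edges cover them exactly.

The links of two vertices in the same class share at least $2\gamma n^2$
edges. Choosing $y_1z_2$ in $N_H(x)$, then $x_1z_1$ in $N_H(y)\cap N_H(y_1)$,
and then $x_2y_2$ in $N_H(z)\cap N_H(z_2)$, we see that every legal triple is
absorbed by at least $2\gamma^2n^6$ pairs. Let $Z$ be a set of at most
$\gamma^2n/3$ vertices. At most $(3+2|Z|)n^5\le\gamma^2n^6$ pairs repeat a
vertex or meet $Z$, and there are at most $n^6$ pairs in all. By averaging,
for any family $\mathcal T$ of legal triples, some pair of disjoint edges
avoiding $Z$ absorbs at least $\gamma^2|\mathcal T|$ members of $\mathcal T$.

We build $M$ in $\lfloor n^{3/4}\rfloor$ rounds. In each round we choose
$r:=\lceil4\gamma^{-2}\ln n\rceil$ such pairs in turn, taking $Z$ to be the
set of all vertices used so far and $\mathcal T$ to be the family of legal
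triples not yet absorbed by a pair of the current round. This is possible
because $|Z|\le6rn^{3/4}\le\gamma^2n/3$ throughout. Since
$n^3(1-\gamma^2)^r<1$, every legal triple is absorbed by some pair of every
round. Given $W$, split it into at most $\lfloor n^{3/4}\rfloor$ legal triples
and absorb the $i$th triple by a pair from the $i$th round.
\end{proof}

\section{Almost perfect matching}
The goal of this section is the following lemma.

\begin{lemma}\label{almost}
Let $\gamma>0$, let $n$ be large, and let $H$ be an $n$-balanced 3-partite
3-graph in which every link has spectral radius at least
$(\sqrt2/2+\gamma)n$. Then $\nu(H)>n-n^{3/4}$.
\end{lemma}

We derive it from a statement about ordinary graphs, which is proved
afterwards. Here $G[V_i,V_j]$ denotes the bipartite subgraph of $G$ between
$V_i$ and $V_j$.

\begin{lemma}\label{tripartite}
Let $\gamma>0$, let $n$ be large, and let $G$ be a tripartite graph with
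classes $V_1,V_2,V_3$ of size $n$. If
$\rho(G[V_i,V_j])\ge(\sqrt2/2+\gamma)n$ for all $i\ne j$, then
$\nu(G)\ge(1+\gamma)n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{almost}]
Let $M$ be a largest matching in $H$, and let $U:=V(H)\setminus V(M)$. Suppose
that $U$ has at least $n^{3/4}$ vertices in each class. Define a tripartite
graph $G$ on $V(H)$ by
\[
E(G):=\bigl\{xy:\ xyu\in E(H)\text{ for at least $n^{2/3}$ vertices }
u\in U\bigr\}.
\]
A non-edge of $G$ between $V_2$ and $V_3$ lies in fewer than $n^{2/3}$ of the
links $N_H(u)$ with $u\in U\cap V_1$. So one of these links has at most
$n^2\cdot n^{2/3}/n^{3/4}=o(n^2)$ edges outside $G$, and Lemma~\ref{perturb}
gives
\[
\rho\bigl(G[V_2,V_3]\bigr)\ge\Bigl(\frac{\sqrt2}{2}+\frac\gamma2\Bigr)n.
\]
The same holds for the other two pairs of classes. By Lemma~\ref{tripartite},
$G$ has a matching $J$ with at least $(1+\gamma/2)n$ edges.

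Partition $V(H)$ into $n$ triples, namely the edges of $M$ together with an
arbitrary partition of $U$ into triples. Contracting each triple to a point
turns $J$ into a multigraph on $n$ vertices. By Lemma~\ref{small}, there are
$t=O(\sqrt n)$ triples whose union $W$ contains $t+1$ edges of $J$. Since
$|W|+t=4t<n^{2/3}$, we can extend these $t+1$ pairs, one at a time, to edges
of $H$ by adding distinct vertices of $U\setminus W$.

The new edges are disjoint and lie in $W\cup U$. At most $t$ edges of $M$ lie
in $W$, and the other edges of $M$ avoid $W\cup U$. Replacing the edges of $M$
in $W$ by the $t+1$ new edges gives a larger matching, a contradiction.
\end{proof}

For Lemma~\ref{tripartite} we need one spectral estimate.

\begin{lemma}\label{spectral}
Let $N,a,b$ be positive reals with $2a+b\le1$ and $a+2b\le1$. Let $G$ be a
bipartite graph with classes $X$ and $Y$, each of size at most $N$. Suppose
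that $g:X\cup Y\to\{0,\frac12,1\}$ satisfies $g(X)\le aN$, $g(Y)\le bN$, and
$g(x)+g(y)\ge1$ for every edge $xy$. Then $\rho(G)\le N/\sqrt2$.
\end{lemma}

\begin{proof}
For $x\in X$ and $y\in Y$, define the nonnegative numbers
\[
P_{xy}:=\begin{cases}1-b+g(y),& g(x)=1,\\ g(y)/b,& g(x)<1,\end{cases}
\qquad
Q_{xy}:=\begin{cases}1-a+g(x),& g(y)=1,\\ g(x)/a,& g(y)<1.\end{cases}
\]
The bounds on $|Y|$ and $g(Y)$ give $\sum_yP_{xy}\le N$ for each $x$, and
likewise $\sum_xQ_{xy}\le N$ for each $y$. Note that $a,b\le1/2$ and
$a+b\le2/3$. For every edge $xy$, we therefore have
\[
P_{xy}Q_{xy}\ \ge\
\begin{cases}
(1-b)/a\ge2, & \text{if } g(x)=1>g(y),\\
(1-a)/b\ge2, & \text{if } g(y)=1>g(x),\\
(2-a)(2-b)\ge9/4, & \text{if } g(x)=g(y)=1,\\
1/(4ab)\ge9/4, & \text{if } g(x)=g(y)=1/2.
\end{cases}
\]
Thus, for nonnegative unit vectors $p$ and $q$, the Cauchy--Schwarz inequality
gives
\[
\sqrt2\sum_{xy\in E(G)}p_xq_y
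\le\sum_{x,y}\sqrt{P_{xy}Q_{xy}}\;p_xq_y
\le\Bigl(\sum_{x,y}P_{xy}p_x^2\Bigr)^{1/2}
   \Bigl(\sum_{x,y}Q_{xy}q_y^2\Bigr)^{1/2}
\le N.
\]
The lemma follows from \eqref{rayleigh}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tripartite}]
Suppose that $\nu(G)<(1+\gamma)n$, and take $S$ as in Theorem~\ref{TB}. Call a
component of $G-S$ \emph{large} if it has more than $\sqrt n$ vertices, and
\emph{small} otherwise. Let $g$ be $1$ on $S$, $1/2$ on the large components,
and $0$ on the small ones. Then $g(x)+g(y)\ge1$ for every edge $xy$, apart
from the at most $2n^{3/2}$ edges inside small components. Let $G'$ be
obtained from $G$ by deleting these edges.

There are at most $3\sqrt n$ large components, so Theorem~\ref{TB} yields
\[
g(V(G))\le\nu(G)+\tfrac32\sqrt n<N:=(1+\gamma)n+2\sqrt n.
\]
Hence there are positive reals $a_1,a_2,a_3$ with sum $1$ such that
$g(V_i)\le a_iN$ for each $i$. By symmetry we may assume that $a_3$ is the
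largest, so that $2a_1+a_2\le1$ and $a_1+2a_2\le1$. Applying
Lemma~\ref{spectral} to $G'[V_1,V_2]$ and using Lemma~\ref{perturb}, we get
\[
\rho\bigl(G[V_1,V_2]\bigr)\le\frac{N}{\sqrt2}+\sqrt{2n^{3/2}}
=\Bigl(\frac{\sqrt2}{2}+\frac{\gamma}{\sqrt2}+o(1)\Bigr)n
<\Bigl(\frac{\sqrt2}{2}+\gamma\Bigr)n,
\]
contrary to the hypothesis.
\end{proof}

\noindent\textbf{Remark.}
Although we do not need it, Lemma~\ref{spectral} holds for every
$g:X\cup Y\to[0,1]$, which recovers the inequality
in~\cite[Lemma~3.2]{LY} and~\cite[Lemma~3.1]{LO}. Write $s=g(x)+g(y)$. Take
$P_{xy}=(s-b)/g(x)$ if $g(x)>2/3$ and $P_{xy}=g(y)/b$ otherwise, and define
$Q_{xy}$ symmetrically. The row sums of $P$ and the column sums of $Q$ are
again at most $N$. On an edge, $P_{xy}Q_{xy}$ equals $(s-b)/a$ or $(s-a)/b$ if
exactly one of $g(x),g(y)$ exceeds $2/3$. It is at least $2/(9ab)$ if neither
does, and at least $4(1-(a+b)/s)$ if both do. In each case it is at least $2$.

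\section{Proof of Theorem~\ref{main}}
By Lemma~\ref{perturb}, every vertex $v$ satisfies
\[
d_H(v)\ge\rho\bigl(N_H(v)\bigr)^2>\Bigl(\frac12+\gamma\Bigr)n^2.
\]
Let $M$ be the matching given by Lemma~\ref{absorb}, and put $H':=H-V(M)$ and
$n':=n-|M|=(1-o(1))n$. In passing from $H$ to $H'$, the link of each remaining
vertex loses at most $2|M|n=o(n^2)$ edges. So Lemma~\ref{perturb} gives
\[
\rho\bigl(N_{H'}(v)\bigr)\ge\Bigl(\frac{\sqrt2}{2}+\frac\gamma2\Bigr)n'
\quad\text{for all }v\in V(H').
\]
By Lemma~\ref{almost}, $H'$ has a matching $M_1$ that covers all but a
balanced set $W$ of at most $3n^{3/4}$ vertices. By the choice of $M$, there
is a perfect matching $M_2$ in $H[V(M)\cup W]$. Then $M_1\cup M_2$ is a
perfect matching of $H$. \qed

\end{document}
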